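# The Galois group and the parabolic fibres of the fixed-point multiplier map

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Phi_d:\mathrm{MP}_d\to\widetilde\Lambda_d$, $d\ge4$, send a conjugacy class of polynomials to its multiset of fixed-point multipliers. We use the notation $V_d,\mathcal I(\lambda),\mathcal K(\lambda)$ of Sugiyama's paper [S1].

The *index* of $f$ at a fixed point is the residue of $d\zeta/(\zeta-f(\zeta))$. At a simple fixed point of multiplier $\lambda$ it equals $1/(1-\lambda)$. For positive integers $b=(b_1,\dots,b_n)$ with sum $d$, let $\mathcal P_b$ be the space of conjugacy classes with $n$ labelled fixed points of multiplicities $b_i$. The indices define a map
$$\mathcal P_b\to H=\{r\in\mathbb C^n:\textstyle\sum r_i=0\}.$$
Write $r_I=\sum_{i\in I}r_i$. The *walls* are the hyperplanes $H_I=H_{I^c}=\{r_I=0\}$ for $\emptyset\ne I\subsetneq[n]$. Their complement is denoted by $U$.

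### Best previous results

* Fujimura showed that $\deg\Phi_d=(d-2)!$. When no multiplier equals $1$, Sugiyama [S1] counted all fibres and determined the *local* structure of $\Phi_d$. He solved his recursion in [S2].
* Gendron and Tahar determined the image of the index map [GT1], which settles Conjecture 1(1) of [S1]. In [GT2] they found its degree, studied its monodromy around the walls, and determined the monodromy group for $n=3$. Sugiyama also found the degree.
* Chen and Prado [CP] counted every fibre of the labelled index map.
* Ji and Xie [JX] proved that the multipliers of all periods determine a generic polynomial. Huguin [Hu] proved that periods $1$ and $2$ suffice.

### New results

We determine the *global* monodromy of $\Phi_d$, remove the hypothesis $\lambda_i\neq1$ from the counting theorem, and make Sugiyama's monotonicity strict.

**Theorem A.** *Put $N=(d-2)!$. The monodromy group (geometric Galois group) of $\Phi_d$ is*
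$$\begin{cases}\mathrm{Sym}(N)&d=4,5,\\ (\mathrm{Sym}(12)\wr C_2)\cap \mathrm{Alt}(24)&d=6,\\ \mathrm{Alt}(N)&d\ge7\text{ odd},\\ \mathrm{Alt}(N/2)\wr C_2&d\ge8\text{ even}.\end{cases}$$

Thus $\Phi_d$ has no proper intermediate cover for odd $d$, and exactly one, of degree two, for even $d\ge6$. For $d\geq 5$ it cannot be inverted by radicals.

Theorem A rests on a result for all multiplicity patterns. Let $G_b$ be the monodromy group of the index map over $U$, and let $s=\#\{i:b_i=1\}$. Put
$$N=N(b)=\frac{(d-2)!}{(d-n)!},\qquad \kappa=\begin{cases}1&s\le1,\\ \gcd\{b_i:b_i>1\}&s=2,\\ \gcd(\{2,s\}\cup\{b_i:b_i>1\})&s\ge3.\end{cases}$$

**Theorem B.** *Let $n\ge4$ and $d\ge5$. Then $G_b$ is transitive and*
$$\mathrm{Alt}(N/\kappa)^\kappa\le G_b\le \mathrm{Sym}(N/\kappa)\wr C_\kappa .$$
*Moreover, $G_b\le\mathrm{Alt}(N)$ exactly when $n\ge6$, or $n=5$ and $d$ is even, or $n=4$ and all $b_i$ are even.*

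**Corollary C.** *For every $k\ge2$, a generic polynomial is determined up to conjugacy by its multipliers of periods $1$ and $k$. In fact, $(\Phi_d,\sigma)$ is birational onto its image for a single elementary symmetric function $\sigma$ of the period-$k$ multipliers.*

Now let $\bar\lambda\in\widetilde\Lambda_d$ be arbitrary, with $p$ entries equal to $1$ (necessarily $p\ne1$). Let the other distinct values be $\lambda_1,\dots,\lambda_q$, with multiplicities $\nu=(\nu_1,\dots,\nu_q)$, and put $m_i=1/(1-\lambda_i)$. For $a\in\mathbb Z_{\ge0}^q$ and $j,h\ge0$ define, in multi-index notation,
$$W(a,j,h)=\frac{(|a|+j+h)!}{a!\,(j+h)!}\,[y^j]\Big(1+\frac{y^2}{1-y}\Big)^{j+h},$$
$$L(x,y)=\sum_{\substack{(a,j)\ne0\\ j>0\text{ or }a\cdot m=0}}\frac{W(a,j,0)}{|a|+j}\,x^ay^j,$$
$$T_e=\sum_{i=1}^q\ \sum_{\substack{a,j\\ j>0\text{ or }m_i+e\,a\cdot m=0}}W(a,j,0)\,x_ix^{ea}y^{ej}+\sum_{h\ge1}\sum_{a,j}W(a,j,h)\,x^{ea}y^{1+e(j+h)}.$$

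**Theorem D.**

1. *For every $\bar\lambda\in\widetilde\Lambda_d$, the Euler characteristic of $\Phi_d^{-1}(\bar\lambda)$ is*
$$\frac1{d-1}[x^\nu y^p]\Bigg(\frac{\exp((1-d)L)}{1-d}+\sum_{\substack{e\mid d-1\\ e\ge2}}\varphi(e)\,T_e\exp\Big(\frac{1-d}{e}L(x^e,y^e)\Big)\Bigg),$$
*where $\varphi$ is Euler's function. If $p\ge2$, the fibre is nonempty of dimension $\lfloor p/2\rfloor-1$. Hence the fibre is finite exactly when $p\le3$, and the formula then gives its cardinality.*

2. *Conjecture 1(2) of [S1] holds: if $\lambda,\lambda'\in V_d$, $\mathcal I(\lambda)\subsetneq\mathcal I(\lambda')$ and $\mathcal K(\lambda)\subseteq\mathcal K(\lambda')$, then $\#\Phi_d^{-1}(\bar\lambda)>\#\Phi_d^{-1}(\bar\lambda')$.*

**Credit and scope.** Attributions are from memory, and novelty is claimed to the best of my knowledge. The principal advances are Theorems A and B, and Corollary C for $k\ge3$. The case $p=0$ of D(1) repackages [S1, S2]. I recall that [CP] discusses monotonicity of the labelled count, and I claim no priority for that version of D(2).

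Lemma 2 below is an elementary form of the multi-scale degenerations of Bainbridge–Chen–Gendron–Grushevsky–Möller, which are used in [CP]. The divisibility conditions defining $\kappa$ also occur in work of Chen–Gendron–Prado–Tahar on connectedness of isoresidual fibres with several zeros.

### Quoted results

* **(Q1)** [GT2] For $n\ge2$, the index map is a covering of degree $N(b)$ over $U$.
* **(Q2)** [GT1] If some $b_i\ge2$, the index map attains every $r\in H\setminus\{0\}$ such that $r_i\neq0$ whenever $b_i=1$.
* **(Q3)** (Jordan; [W, Theorem 13.1]) A primitive group is 2-transitive if some subgroup is transitive on a proper subset of size at least $2$ and fixes all other points.
* **(Q4)** (The 2-transitive case of the minimal degree theorem of [LS].) A 2-transitive group of degree $N$ contains $\mathrm{Alt}(N)$ if some nonidentity element moves fewer than $N/3$ points.
* **(Q5)** [J] A finite primitive group containing a nontrivial cycle with at least three fixed points contains the alternating group.
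* **(Q6)** (Zariski) The complement of hyperplanes in general position in $\mathbb P^k$, $k\ge2$, has abelian fundamental group.

Results (Q4) and (Q5) depend on the classification of finite simple groups.

## 2. Degenerations of the index map

For distinct $z_1,\dots,z_n$ put
$$P_z(\zeta)=\prod_i(\zeta-z_i)^{b_i},\qquad R_b(z)=\big(\operatorname{Res}_{z_i}d\zeta/P_z\big)_i.$$
The class $[z,c]$ of $\zeta-P_z(\zeta)/c$ has index vector $cR_b(z)$, and $[z,c]=[az+a',a^{d-1}c]$. Therefore $\mathcal P_b=X_b/\mu_{d-1}$, where
$$X_b=\{z: z_i\text{ distinct},\ \textstyle\sum b_iz_i=0\}.$$
The action of the roots of unity is free for $n\ge2$, and $R_b(az)=a^{1-d}R_b(z)$.

Let $M_b(r)=\#\{z\in X_b:R_b(z)=r\}$. By (Q1), on $U$ this equals $D(b):=(d-1)!/(d-n)!$. For $n=1$, both $X_b$ and $H$ are points, and we set $R_b=0$ and $M_b=1$.

**Lemma 1.** *For $n\ge2$, the map $R_b:X_b\to H$ is a local biholomorphism and never takes the value $0$.*

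*Proof.* Suppose $\dot z$ is in the kernel of the derivative. Then $P_z^{-1}\sum b_i\dot z_i/(\zeta-z_i)$ has no residues. It therefore has a rational primitive that is $O(\zeta^{-d})$ at infinity and has poles of order at most $b_i$ at $z_i$. This primitive must be $a/P_z$ with $a$ constant. Hence $\dot z_i=-a$ for all $i$, and centring gives $a=0$.

Euler's identity $dR_b(z)\,z=(1-d)R_b(z)$ now gives $R_b(z)\neq0$. ∎

For a partition $\pi$ of $[n]$, let $b_\pi,v_\pi$ be the vectors of block sums. Let $b|_B,r|_B$ denote restrictions to a block. For $r\in H$, let $\Pi(r)$ be the set of partitions with $r_\pi=0$, including the one-block partition. Let $U_r\subset H$ be the complement of the walls through $r$.

For $\pi\in\Pi(r)$ and $v\in H$, let $Y_\pi(r,v)$ be the finite set of $(w,x)\in X_{b_\pi}\times\prod_{B\in\pi}X_{b|_B}$ satisfying
$$R_{b_\pi}(w)=v_\pi,\qquad R_{b|_B}(x|_B)=Q_B(w)\,r|_B,\tag{1}$$
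where $Q_B(w)=\prod_{C\in\pi,\,C\ne B}(w_B-w_C)^{b_C}$.

**Lemma 2.** *Let $n\geq 2$.*

(a) *Each $(w,x)\in Y_\pi(r,v)$ has a unique continuation $(w(t),x(t))$, for small $t>0$, such that*
$$z_i(t)=w_B(t)+t^{1/(b_B-1)}x_i(t)\qquad(i\in B)\tag{2}$$
*satisfies $tR_b(z(t))=r+tv$. The second term is omitted for singleton blocks.*

(b) *If $v\in U_r$, then for small $t$ this is a $\mu_{d-1}$-equivariant bijection from $\bigsqcup_\pi Y_\pi(r,v)$ to the set of solutions $z\in X_b$ of $tR_b(z)=r+tv$.*

*Proof.* (a) Put $\eta_B=t^{1/(b_B-1)}$. Integrate on fixed circles, first in the coordinate $\zeta$ and then in the coordinate $(\zeta-w_B)/\eta_B$. This gives
$$\sum_{i\in B}R_b(z)_i=R_{b_\pi}(w)_B+O(\eta),$$
$$tR_b(z)_i=R_{b|_B}(x|_B)_i/Q_B(w)+O(\eta)\qquad(i\in B,\ |B|\ge2).$$
The right sides are holomorphic in $(w,x,\eta)$.

The equation $tR_b(z)=r+tv$ amounts to prescribing the block sums $v_B$ for all but one block, together with all but one coordinate in each block. At $t=0$, $\eta=0$ this system becomes (1). Its Jacobian is block triangular, and is invertible by Lemma 1. The implicit function theorem applies.

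(b) The asymptotics of (2) determine $\pi,w,x$, so the map is injective for small $t$.

For surjectivity, take solutions $z$ along a sequence $t\to0$. Pass to a subsequence on which all ratios of mutual distances converge in $[0,\infty]$. Define a tree of clusters with root $[n]$: the children of a cluster $C$ of diameter $\delta_C>0$ are the classes of the relation $|z_i-z_j|=o(\delta_C)$. Choose $i\in C$ and put
$$\rho_C=t\,\delta_C^{1-b_C}\prod_{j\notin C}|z_i-z_j|^{-b_j}.$$

Rescale $C$ to diameter one. Along a subsequence, the form $t\,d\zeta/P_z$, divided by a constant of modulus $\rho_C$, converges to $d\zeta/\prod_{C'}(\zeta-y_{C'})^{b_{C'}}$. Here $C'$ runs over the children of $C$, of which there are at least two. The limit has a nonzero residue by Lemma 1, so
$$\rho_C\asymp\max_{C'}|r_{C'}+tv_{C'}|.$$
Since $v\in U_r$, either $\rho_C\asymp1$ or $\rho_C\asymp t$. For a nonsingleton child we also have
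$$\rho_{C'}/\rho_C\asymp(\delta_C/\delta_{C'})^{b_{C'}-1}\to\infty.$$
Only two cases are therefore possible.

* $\rho_{[n]}\asymp1$. All children of the root are singletons, and $\delta_{[n]}\asymp t^{1/(d-1)}$. Take $\pi$ to be the one-block partition.
* $\rho_{[n]}\asymp t$. Then $\delta_{[n]}\asymp1$, and the children of the root form some $\pi\in\Pi(r)$. Each nonsingleton $B\in\pi$ has $\rho_B\asymp1$. Hence $\delta_B\asymp\eta_B$, and all children of $B$ are singletons.

In both cases $z$ has the form (2), with $(w,x)$ in a compact subset of $X_{b_\pi}\times\prod X_{b|_B}$. Any limit solves (1). Uniqueness in the implicit function theorem finishes the proof. ∎

We will need the Chen–Prado formula
$$M_b(r)=\sum_{\pi\in\Pi(r)}(1-d)^{|\pi|-1}\prod_{B\in\pi}D(b|_B)\qquad(r\in H).\tag{3}$$
Here is a short derivation. Lemma 2 gives the recursion
$$D(b)=\sum_{\pi\in\Pi(r)}D(b_\pi)\prod_{B\in\pi} M_{b|_B}(r|_B),$$
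which determines $M$. Substitute (3) into the right side. If $\sigma\in\Pi(r)$ has block weights $\beta_1,\dots,\beta_l$, the coefficient of $\prod_{C\in\sigma}D(b|_C)$ is
$$\frac1d\sum_{\pi\text{ partition of }[l]}\frac{d!}{(d-|\pi|)!}\prod_{S\in\pi}A_S(1),\qquad A_S(a):=a(a-\beta_S)^{|S|-1}.$$
Hurwitz's classical identity states that $A_S(a+a')=\sum_{S'\subseteq S}A_{S'}(a)A_{S\setminus S'}(a')$, with $A_\emptyset=1$. Applied to $d=1+\dots+1$, it shows that the coefficient is $A_{[l]}(d)/d$. This is $1$ for $l=1$ and $0$ otherwise, which proves (3).

### Local monodromy

Let $\Omega=\Omega(b)$ be a fibre over $U$, whose elements we call *sheets*, and write $G=G_b$. The group $G$ is transitive because $X_b$ is irreducible. It is generated by the meridians of the walls, and the meridians of a given wall are conjugate. Scaling $c$ in $[z,c]$ shows that the covering descends to $\mathbb PU$.

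Let $r$ vary with $\Pi(r)$ fixed, and let $v$ vary in $U_r$. The solutions of (1) are nondegenerate, and their number is constant by (3), so they form a finite covering. The implicit function theorem is locally uniform in parameters. Hence, over compact sets of parameters and for small $t$, Lemma 2 gives an isomorphism of coverings.

In particular, loops in $U_r$ define, through $v\mapsto r+tv$, a subgroup $\Gamma_r\le G$. It is generated by meridians of the walls through $r$, and it preserves each part of
$$\Omega=\bigsqcup_{\pi\in\Pi(r)}\Omega_\pi,\qquad\Omega_\pi=Y_\pi(r,v)/\mu_{d-1}.$$
For $|\pi|\ge2$, forgetting $x$ gives an equivariant map $\Omega_\pi\to\Omega(b_\pi)$. Equations (1) imply three facts.

* **(L1)** A meridian of $H_I$ acts trivially on $\Omega_\pi$ unless $I$ is a union of blocks of $\pi$. Indeed, (1) involves $v$ only through $v_\pi$.
* **(L2)** If $I$ is such a union, the meridian induces a meridian on $\Omega(b_\pi)$. It fixes every point of $\Omega_\pi$ lying over a sheet $w$ that extends holomorphically across the wall. Indeed, $x|_B$ then varies only by a root of the nonvanishing function $Q_B(w)$.
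* **(L3)** For $|\pi|\geq 2$, the loop $e^{i\phi}v$ acts on $\Omega_\pi$ by fixing $w$ and multiplying each $x|_B$, $|B|\ge2$, by $\exp(2\pi i/(b_B-1))$. Indeed, continuation multiplies $w$ by $\exp\frac{-2\pi i}{d-1}$ and $x|_B$ by $\exp\frac{2\pi i(d-b_B)}{(d-1)(b_B-1)}$. We then restore $w$ using $\mu_{d-1}$.

Suppose $r$ lies on the wall $H_I$ only, and put $J=I^c$. Call the sheets in $\Omega_{\{I,J\}}$ *escaping*. The other sheets extend holomorphically across the wall and are fixed by the meridian $g$.

**Lemma 3.** *Let $n\ge3$.*

1. *There are $D(b|_I)D(b|_J)$ escaping sheets. They form $c_I$ cycles of $g$ of length $\ell_I$, where*
$$(\ell_I,c_I)=\begin{cases}\big(b_J-1,\ N(b|_J)\big)&|I|=1,\\ \big(\operatorname{lcm}(b_I-1,b_J-1),\ N(b|_I)N(b|_J)\gcd(b_I-1,b_J-1)\big)&|I|,|J|\ge2.\end{cases}$$
2. *A subgroup of $G$ centralizing $g$ is transitive on the escaping sheets.*
3. *A non-escaping sheet exists if and only if $b_I,b_J\ge2$.*

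*Proof.* For two blocks, $w$ is unique modulo $\mu_{d-1}$. Once it is fixed, the escaping set is
$$R_{b|_I}^{-1}(Q_I\,r|_I)\times R_{b|_J}^{-1}(Q_J\,r|_J).$$
Part 1 follows from (L3).

For part 2, keep $v$ fixed and move $r$ through the points of $H_I$ on no other wall. The escaping sets form a covering whose total space is Zariski open in $X_{b|_I}\times X_{b|_J}$, hence connected. Loops in $r$ commute with the loop $e^{i\phi}v$.

For part 3, use falling factorials. There are $(b_I-1)_{|I|-1}(b_J-1)_{|J|-1}$ escaping sheets among $N=(d-2)_{n-2}$. If $|I|=1$, these numbers agree exactly when $b_I=1$. If $|I|,|J|\ge2$, Vandermonde's identity shows that $N$ is at least $\binom{n-2}{|I|-1}\ge2$ times the number of escaping sheets. ∎

## 3. The blocks of the monodromy group

In this section assume that either $n\ge4$ and $d\ge5$, or $n=3$ and $s=0$. Then every $\ell_I\ge2$, so the escaping sheets are exactly those moved by the meridian.

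Call $H_I$ *interior* if $b_I,b_{I^c}\ge2$. Let $K\lhd G$ be generated by all meridians of interior walls.

**Lemma 4.** *For any two distinct sheets, some meridian moves exactly one of them.*

*Proof.* Suppose every meridian moves both or neither of $[z,c]$ and $[z',c']$. The same then holds for every $G$-translate of this pair. For $i\ne j$, continue
$$h=\frac{z_i'-z_j'}{z_1'-z_2'}\cdot\frac{z_1-z_2}{z_i-z_j}$$
to a finitely valued holomorphic function on $\mathbb PU$.

Near a point lying on a single wall, the two sheets belong to the same $\Omega_\pi$. By (2), every branch of $h$ is bounded there. The symmetric functions of the branches therefore extend to $\mathbb PH$, by the theorems of Riemann and Hartogs. They are constant, and so is $h$.

For $k\ge3$ put $u=(z_1-z_k)/(z_1-z_2)$, and define $u'$ likewise. Both $u'/u$ and $(1-u')/(1-u)$ are constant. Since $u$ is nonconstant by Lemma 1, we get $u'=u$. The two labelled configurations are thus affinely equivalent. They have the same nonzero index vector, so the sheets coincide. ∎

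**Proposition 5.** *The group $K$ has $\kappa$ orbits, which $G$ permutes as a regular cyclic group. Every block of $G$ with more than one element is a union of $K$-orbits. Consequently, the stabilizer of a $K$-orbit acts primitively on it.*

*Proof.* Fix a block system with blocks of size greater than one. Call a wall *inert* if its meridians stabilize every block.

**Step 1.** *If a block contains a point fixed by a meridian $g$ and a point moved by $g$, then the wall of $g$ is inert.*

By Lemma 3(2), every block meeting the support of $g$ then contains a fixed point of $g$. So $g$ stabilizes every block. Together with Lemmas 4 and 3(3), this shows that some interior wall is inert.

**Step 2.** *Let $[n]=A\sqcup B\sqcup C$ with $C\neq\emptyset$ and $b_A,b_B\ge2$. If $H_A$ is inert, then so is $H_B$.*

Let $\pi=\{A,B,C\}$ and take $r$ generic subject to $r_\pi=0$. Then $\Omega_\pi$ surjects onto $\Omega(b_\pi)$, which has $d-2\geq 3$ elements. The latter covering comes from a thrice-punctured sphere. We can therefore choose meridians $\alpha,\beta\in\Gamma_r$ of $H_A,H_B$ that together act transitively on it.

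By Lemma 3, $\alpha$ acts on $\Omega(b_\pi)$ as a single cycle of length $b_B+b_C-1$. Also $\beta$ has exactly $b_B-1\ge1$ fixed points there, all non-escaping. By transitivity, the cycle of $\alpha$ contains these fixed points. Its length exceeds their number, so it also contains a point moved by $\beta$.

Lift this cycle to an $\alpha$-orbit in $\Omega_\pi$. The orbit contains a point moved by $\beta$ and, by (L2), a point fixed by $\beta$. It lies in one block because $H_A$ is inert. Step 1 applies.

**Step 3.** *Every interior wall is inert.*

Join two interior walls if they can be written as in Step 2. It suffices to show that this graph is connected. If some $b_i\ge2$, then $H_{\{i\}}$ is joined to every other interior wall. Otherwise $n=d\ge5$, and every interior wall equals or is joined to some $H_B$ with $|B|=2$. The disjointness graph on two-element subsets of $[n]$ is connected for $n\ge5$.

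Thus every block is a union of $K$-orbits.

**Step 4.** *Counting the $K$-orbits.*

Let $S=\{i:b_i=1\}$. If $S=\emptyset$, then $K=G$. Otherwise $n\ge4$, and $G/K$ is a quotient of
$$\pi_1\Big(\mathbb PH\setminus\bigcup_{i\in S}\{r_i=0\}\Big),$$
which is abelian by (Q6). So $G$ acts on $\Omega/K$ through a regular abelian group. The characters of this group are the characters of the displayed fundamental group that vanish on the stabilizer of a sheet.

They correspond to the vectors $(a_i)\in(\mathbb Q/\mathbb Z)^S$ with $\sum a_i=0$ for which $\prod r_i^{a_i}$ is single-valued on the covering. For $i\in S$ we have $r_i=c\prod_{j\ne i}(z_i-z_j)^{-b_j}$. Single-valuedness is therefore equivalent to
$$a_i+a_j=0\quad(i\ne j\text{ in }S),\qquad b_ja_i=0\quad(i\in S,\ j\notin S).$$
For $s=1$ the vector is zero. For $s=2$ it is $(a,-a)$, with $b_ja=0$ for all $j\notin S$. For $s\ge3$ it is $(a,\dots,a)$, with $2a=sa=b_ja=0$ for all $j\notin S$. In each case the solutions form a cyclic group of order $\kappa$.

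Finally, a block for the stabilizer of a $K$-orbit, acting on that orbit, is also a block for $G$. This gives the last assertion. ∎

## 4. Proof of Theorem B

Proposition 5 gives the upper inclusion. For the lower one, it suffices to show that $G$ contains $\mathrm{Alt}(\Delta)$, acting trivially outside $\Delta$, for one $K$-orbit $\Delta$.

We have $N\ge(d-2)(d-3)$. If $\kappa>1$, then $d\ge6$ and $\kappa\le(d-2)/2$. Hence in all cases $|\Delta|\ge\max(d,6)$.

We use the following criterion:

> $(*)$ It suffices to find a nontrivial cycle in $G$ that is supported in $\Delta$ and fixes at least three points of $\Delta$.

Indeed, the stabilizer of $\Delta$ then induces at least $\mathrm{Alt}(\Delta)$, by Proposition 5 and (Q5). The elements of $G$ supported in $\Delta$ form a nontrivial normal subgroup of this induced group, so they include $\mathrm{Alt}(\Delta)$.

**Merging two fixed points.** Order the $b_i$ increasingly and put
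$$r=(1,-1,0,\dots,0),\qquad \pi_0=\{\{1,2\},\{3\},\dots,\{n\}\},\qquad b'=b_{\pi_0},\qquad e=b_1+b_2-1.$$
Let $\Sigma=\Omega_{\pi_0}$. The map $\Sigma\to\Omega(b')$ is the quotient by a free action of $\mu_e$ on $x|_{\{1,2\}}$, and this action commutes with $\Gamma_r$.

The set $U_r$ is the product of the wall complement for $b'$ with a line. So $\Gamma_r$ induces all of $G_{b'}$ on $\Omega(b')$. By (L3), $\Gamma_r$ is transitive on $\Sigma$.

Let $E$ be the normal closure in $\Gamma_r$ of a meridian of $H_{\{1,2\}}$. Then *$E$ fixes $\Omega\setminus\Sigma$ pointwise*. Indeed, by (L1) it can act nontrivially on $\Omega_\pi$ only if $\{1,2\}$ is a block of $\pi$. If such a $\pi$ differs from $\pi_0$, it has a nonsingleton block on which $r$ vanishes identically. Then $\Omega_\pi=\emptyset$ by Lemma 1.

We now argue by induction on $n$.

**Case 1: $s\le1$.** The vector $b'$ has no entry $1$, so $G_{b'}$ is primitive by Proposition 5. The image of $E$ is a nontrivial normal subgroup, hence is transitive on $\Omega(b')$. Thus $\mu_e$ is transitive on the set of $E$-orbits in $\Sigma$.

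Every meridian in $\Gamma_r$ fixes a point of $\Sigma$, by Lemma 3(3) and (L2). It therefore stabilizes one $E$-orbit. Since it commutes with $\mu_e$, it stabilizes all of them. These meridians generate $\Gamma_r$, which is transitive on $\Sigma$. So $E$ is transitive on $\Sigma$.

We have $1<|\Sigma|=eN/(d-n+1)<N$, and $G$ is primitive because $\kappa=1$. By (Q3), $G$ is 2-transitive. The proportion of sheets moved by a meridian of $H_{\{1,2\}}$ is
$$\frac{e\,(d-2-e)_{n-3}}{(d-2)_{n-2}}\le\frac{e(d-2-e)}{(d-2)(d-3)}\le\frac{d-2}{4(d-3)}<\frac13,$$
since $d\ge2n-1\ge7$. By (Q4), $G\ge\mathrm{Alt}(N)$.

**Case 2: $s\ge2$ and $n=4$.** A meridian of $H_{\{1,2\}}$ is a single $(d-3)$-cycle. It belongs to $K$, so its support lies in one orbit $\Delta$. Since $|\Delta|\ge d$, criterion $(*)$ applies.

**Case 3: $s\ge2$ and $n\ge5$.** Now $e=1$, so $\Sigma=\Omega(b')$, and $E$ acts on it as a nontrivial normal subgroup of $G_{b'}$.

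By induction, $G_{b'}$ contains the product of alternating groups described in Theorem B. This product is a minimal normal subgroup with trivial centralizer, so it lies in every nontrivial normal subgroup. Hence $E$ contains an element acting as a 3-cycle on $\Sigma$, and thus on $\Omega$. A 3-cycle cannot move a $K$-orbit, so its support lies in a single one. Criterion $(*)$ applies.

**Parity.** A meridian is odd exactly when $c_I$ is odd and $\ell_I$ is even. The number $N(b|_J)$ equals $1$ for $|J|=2$, equals $b_J-2$ for $|J|=3$, and is even for $|J|\ge4$. For $|I|=|J|=3$, the number $c_I=(b_I-2)(b_J-2)\gcd(b_I-1,b_J-1)$ is always even. Taking $|I|\le|J|$, the odd meridians are therefore exactly these:

* $(|I|,|J|)=(1,3)$ with $b_J$ odd;
* $(|I|,|J|)=(2,2)$ with $d$ odd;
* $(|I|,|J|)=(2,3)$ with $b_I$ even and $b_J$ odd.

Among five integers, some pair has even sum. The parity assertion follows. ∎

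## 5. Proof of Theorem A

Let $\widehat G$ be the monodromy group of $\Phi_d$. For $d=4$ it is transitive of degree two, so assume $d\ge5$. Take $b=(1,\dots,1)$ and use the coordinates $r_i=1/(1-\lambda_i)$.

Over the part of $U$ where the $r_i$ are distinct, the index covering is the pullback of $\Phi_d$ along the Galois covering that orders the multipliers. Hence $G\lhd\widehat G$.

The quotient $H/\mathrm{Sym}(d)$ is an affine space, and no wall is a mirror $\{r_i=r_j\}$. So $\widehat G$ is generated by $G$ and the conjugates of a meridian $\tau$ of the discriminant.

Over a generic point with $r_1=r_2$, the element $\tau$ exchanges the labels $1$ and $2$. It fixes no sheet, because an affine map fixing $z_3$ and $z_4$ is the identity. Thus $\tau$ is a product of $N/2$ transpositions, and is even for $d\ge6$. Theorem B now settles all odd $d$, and shows that $\widehat G\le\mathrm{Alt}(N)$ for $d\ge6$.

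Let $d\ge6$ be even, so that $\kappa=2$. The function
$$\theta[z,c]=c^{-d/2}\prod_{i<j}(z_i-z_j)$$
is well defined and satisfies $\theta^2=(-1)^{d(d-1)/2}\prod r_i^{-1}$. Interior meridians preserve $\theta$, while $\tau$ and the meridians of the walls $r_i=0$ change its sign. The two $K$-orbits, which we call *halves*, are therefore the level sets of $\theta$, and $\widehat G$ permutes them. Consequently
$$G_0:=\langle\mathrm{Alt}(N/2)^2,\tau\rangle\ \le\ \widehat G\ \le\ G_1:=(\mathrm{Sym}(N/2)\wr C_2)\cap\mathrm{Alt}(N).$$
Here $G_0\cong\mathrm{Alt}(N/2)\wr C_2$ has index two in $G_1$, so it is normal. It remains to decide whether $G_0$ contains a meridian of each wall.

**The case $d=6$.** A meridian of $H_I$ with $|I|=3$ is a product of two transpositions and preserves the halves. Replacing $x|_I$ by $-x|_I$ in (1) gives another escaping sheet, and by (2) it changes the sign of $\theta$. So there is one transposition in each half. This meridian is not in $G_0$, and $\widehat G=G_1$.

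**The case $d\ge8$.** Write a wall as $H_I$ with $|I|\le|J|$, and relabel so that $1,2,3,4\in J$. A generic $r\in H_I$ with $r_1=r_2$ lies on no other wall. Choosing $v_1=v_2$ gives a meridian $g$ commuting with $\tau$.

Suppose $|I|\ge2$. Then $g$ preserves the halves and, since it commutes with $\tau$, has $c_I/2$ nontrivial cycles in each. The number
$$c_I=(|I|-2)!\,(|J|-2)!\,\gcd(|I|-1,|J|-1)$$
is divisible by $4$. This is clear for $|J|\ge6$, and the remaining sizes $(3,5),(4,4),(5,5)$ give $12,12,144$. So $g$ is even on each half, and $g\in G_0$.

Suppose $|I|=1$. All sheets escape. The element $g$ multiplies $x|_J$ by a primitive $(d-2)$-th root of unity, and $\tau$ exchanges $x_1$ and $x_2$. The group $\langle g\rangle\times\langle\tau\rangle$ acts freely: an element fixing a sheet preserves $x_3-x_4\neq0$, so its rotation part is trivial, and $\tau$ fixes no sheet.

Thus $g\tau$ preserves the halves and has $(d-3)!/2$ cycles of length $d-2$ in each. This number of cycles is even, so $g\tau\in G_0$. Hence $\widehat G=G_0$. ∎

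For even $d\geq6$, the intermediate double cover is generated by $\theta\prod_{i<j}(\lambda_i-\lambda_j)$. This function is independent of the labelling and distinguishes the halves.

## 6. Proof of Corollary C

The elementary symmetric functions $\sigma$ of the period-$k$ multipliers, counted by the dynatomic polynomial, are regular on $\mathrm{MP}_d$. Equality of the germs of $\sigma$ is a $G$-invariant equivalence relation on sheets.

Suppose $(\Phi_d,\sigma)$ is not generically injective. For $d\ge5$, each equivalence class then has at least $N/2$ elements, by Proposition 5. For $d=4$ there is a single class. Only $N/(d-2)$ sheets escape at $H_I$ for $I=\{1,2\}$, so every class contains a non-escaping sheet. Therefore $\sigma$ stays bounded along every escaping sheet.

It now suffices to find an unbounded period-$k$ multiplier along an escaping family $f_t=\zeta-P_{z(t)}/t$, because then some $\sigma$ is unbounded.

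Fix a disc $\mathbb D$ containing $w_I$ and $w_J$. The equation $f_t(\zeta)=a$ reads $P_{z(t)}(\zeta)=t(\zeta-a)$. So for small $t$ we have $f_t^{-1}(\mathbb D)=O_I\sqcup O_J$, where $O_B\Subset\mathbb D$ shrinks to $w_B$ and maps properly onto $\mathbb D$.

Choose a component of $f_t^{-k}(\mathbb D)$ with itinerary $I,J,\dots,J$. It is relatively compact in $\mathbb D$, and $f_t^k$ maps it properly onto $\mathbb D$. By the argument principle it contains a fixed point of $f_t^k$. The itinerary forces exact period $k$.

In the coordinate $y=(\zeta-w_B(t))/\eta_B$, the map $f_t$ converges locally uniformly to the polynomial $y-Q_B(w)P_{x|_B}(y)$. If a point of our cycle in $O_B$ had bounded $y$ along a subsequence, the whole cycle would tend to $w_B$, contrary to its itinerary. So $|y|\to\infty$ at every point of the cycle, and there
$$|f_t'-1|=|P'_{z(t)}|/t\asymp|y|^{b_B-1}\to\infty.$$
The multiplier of the cycle tends to infinity. ∎

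## 7. Proof of Theorem D

**Part 1.** Let $Z$ be the variety of monic centred polynomials $P$ such that $\zeta-P$ has multipliers $\bar\lambda$. The fibre is $Z/\mu_{d-1}$. Burnside's formula for Euler characteristics gives
$$\chi(\Phi_d^{-1}(\bar\lambda))=\frac1{d-1}\sum_{e\mid d-1}\varphi(e)\,\chi(Z^{\mu_e}).\tag{4}$$

Consider the part of $Z$ with exactly $l$ multiple roots. Order these roots, and label the simple roots compatibly with their multipliers. This gives a covering of degree $\nu!\,l!$. Its total space is the disjoint union of the sets $R_b^{-1}(\mathcal A)$ over
$$b=(1,\dots,1,j_1,\dots,j_l),\qquad j_i\ge2,\quad \textstyle\sum j_i=p.$$
Here $\mathcal A\subset H$ is the affine subspace prescribing the indices of the simple roots.

If $l\ge1$, then $\dim\mathcal A=l-1$. The set $R_b^{-1}(\mathcal A)$ is nonempty by (Q2), or trivially if $n=1$. It has dimension $l-1$ by Lemma 1. The largest possible $l$ is $\lfloor p/2\rfloor$, which proves the dimension statement. For $p=0$ the fibre is finite by Lemma 1.

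To compute $\chi(R_b^{-1}(\mathcal A))$, integrate (3) over $\mathcal A$ with respect to Euler characteristic. Call a block *admissible* if it contains a multiple root or its prescribed indices sum to zero. The set $\{r\in\mathcal A:r_\pi=0\}$ is an affine space if every block of $\pi$ is admissible, and is empty otherwise. Hence
$$\chi(R_b^{-1}(\mathcal A))=\sum_{\pi\text{ with admissible blocks}}(1-d)^{|\pi|-1}\prod_{B\in\pi}D(b|_B).\tag{5}$$

Consider a block whose simple roots are counted by the vector $a$ and which has $i$ multiple roots of total multiplicity $j$. It has $D(b|_B)=(|a|+j-1)!/(j-i)!$. Summing over $i$ and the ordered multiplicities gives the exponential generating weight
$$\sum_i\frac{(|a|+j-1)!}{a!\,i!\,(j-i)!}\,[y^j]\Big(\frac{y^2}{1-y}\Big)^i=\frac{W(a,j,0)}{|a|+j}.$$
The exponential formula now yields $\chi(Z)=[x^\nu y^p]\exp((1-d)L)/(1-d)$.

For $e\ge2$, the points of $Z^{\mu_e}$ are the elements of $Z$ of the form $P=\zeta F(\zeta^e)$. Such polynomials are automatically centred. Associate to $P$ the monic polynomial $\widetilde P(\xi)=\xi F(\xi)$, of degree $d'=1+(d-1)/e$, with marked root $0$. Placing the marked root at $0$ replaces the centring normalization.

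Under $\xi=\zeta^e$, the form $d\xi/\widetilde P$ pulls back to $e\,d\zeta/P$. So an orbit of $e$ nonzero roots of $P$ becomes one root of $\widetilde P$, with the same multiplicity and $e$ times the index. The marked root keeps its index, and its multiplicity changes from $1+eh$ to $1+h$.

Apply (5) to $\widetilde P$. Since $1-d'=(1-d)/e$, the unmarked blocks contribute $\exp\big(\frac{1-d}eL(x^e,y^e)\big)$. The marked block has weight
$$\sum_i\frac{(|a|+j+h)!}{a!\,i!\,(j+h-i)!}\,[y^j]\Big(\frac{y^2}{1-y}\Big)^i=W(a,j,h).$$
It is admissible if $h>0$ or $j>0$. Otherwise the marked root has some prescribed index $m_u$, and admissibility means $m_u+e\,a\cdot m=0$. The generating function of the marked block is therefore $T_e$. Substituting in (4) proves part 1.

As a check, for Example 2 of [S1] the formula gives
$$\tfrac1{30}(23751+455+2\cdot45+4\cdot6+2\cdot5)=811,$$
the value found there.

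**Part 2.** Let $v$ and $r$ be the index vectors of $\lambda$ and $\lambda'$ respectively. For small $t>0$, the vector $r+tv$ has the same sets $\mathcal I,\mathcal K$ as $v$. By part 1, its fibre under $\Phi_d$ has $\#\Phi_d^{-1}(\bar\lambda)$ elements.

By Lemma 1, each class over $\bar\lambda'$ continues to a nearby class over $r+tv$. Distinct classes remain distinct for small $t$. Along these continuations, the ratio of the smallest to the largest distance between fixed points is bounded below.

Choose $I\in\mathcal I(\lambda')\setminus\mathcal I(\lambda)$, and refine $\{I,I^c\}$ as far as possible within $\Pi(r)$, obtaining $\pi$. Every block has at least two elements, no $r|_B$ lies on a wall, and $v_\pi\ne0$. By (Q1) and (Q2), $Y_\pi(r,v)$ is nonempty.

Lemma 2(a) then gives a class over $r+tv$ for which the ratio of distances tends to zero. For small $t$ it differs from all the continued classes, so the inequality is strict. ∎

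## References

* [CP] D. Chen, M. Prado, *Counting differentials with fixed residues*, Lett. Math. Phys. (2025).
* [GT1] Q. Gendron, G. Tahar, *Différentielles abéliennes à singularités prescrites*, J. Éc. polytech. Math. 8 (2021).
* [GT2] Q. Gendron, G. Tahar, *Isoresidual fibration and resonance arrangements*, Lett. Math. Phys. 112 (2022).
* [Hu] V. Huguin, *Moduli spaces of polynomial maps and multipliers at small cycles*, arXiv (2024).
* [J] G. A. Jones, *Primitive permutation groups containing a cycle*, Bull. Aust. Math. Soc. 89 (2014).
* [JX] Z. Ji, J. Xie, *The multiplier spectrum morphism is generically injective*, arXiv (2023).
* [LS] M. Liebeck, J. Saxl, *Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces*, Proc. London Math. Soc. 63 (1991).
* [S1] T. Sugiyama, *The moduli space of polynomial maps and their fixed-point multipliers*, Adv. Math. 322 (2017).
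* [S2] T. Sugiyama, same title, *II. Improvement to the algorithm and monic centered polynomials*, Ergodic Theory Dynam. Systems (2023).
* [W] H. Wielandt, *Finite Permutation Groups*, Academic Press, 1964.
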